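\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bj}{\mathbf{j}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Law}{Law}

\begin{document}

\title[Heat kernels beyond the balance condition]{Heat kernels of SDEs driven by inhomogeneous singular L\'evy noise beyond the balance condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the transition density $u_t(x,y)$ of
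$$dX_t=b(X_t)\,dt+A(X_{t-})\,dZ_t,$$
where $A$ is invertible and the L\'evy process $Z$ has different orders in different directions. No relation between these orders is assumed.

For Lipschitz coefficients, and jumps which do not collapse volume, we prove that $u_t$ is jointly H\"older continuous and obeys the optimal anisotropic upper bound. For independent $\alpha_i$-stable coordinates this bound is $ct^{-\sum 1/\alpha_i}$. For such noise and smooth coefficients we find the exact order of $\sup u_t$ and the principal part of the law of $X_t$. Both are governed by a weighted Lie algebra, generated by the columns of $A$, their It\^o corrections and their brackets with the drift. The main tool is a logarithmic Sobolev inequality which is stable under Lipschitz rotations of the L\'evy measure.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the transition density $u_t(x,y)$ of the equation
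\begin{equation}\label{main}
dX_t=b(X_t)\,dt+A(X_{t-})\,dZ_t,\qquad X_0=x\in\R^d .
\end{equation}
In the leading example $Z$ has independent symmetric $\alpha_i$-stable coordinates. Put $\alpha=\min\alpha_i$ and $\beta=\max\alpha_i$. In time $t$ this noise fills a box with sides $t^{1/\alpha_i}$. Meanwhile the matrix $A$ turns the box by an angle of order $t^{1/\beta}$, and the drift turns it by an angle of order $t$. These rotations are negligible when
\begin{equation}\label{balance}
\frac\beta\alpha<2,\qquad \frac1\alpha-\frac1\beta<1 .
\end{equation}

This is the least restrictive case of the balance condition \textbf{(E)} of Kulczycki, Kulyk and Ryznar \cite{KKR22}; see also \cite{KKR21}. Under \textbf{(E)} they show that $u_t$ is close in $L^1$ to an affine image of the density of $Z_t$. If in addition the jumps do not collapse volume, they obtain $u_t\le ct^{-\sum1/\alpha_i}$. They also show by an example that the structure of $u_t$ changes when \eqref{balance} fails. This leaves three questions: is the density still bounded, how large is it, and what is its principal part? We answer them for all indices.

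\begin{itemize}
\item The bound $u_t\le ct^{-\sum1/\alpha_i}$ needs no balance condition, and $u_t$ is H\"older continuous in both variables (Theorem \ref{T1}). Here $b$ and $A$ are only Lipschitz. The result covers noises which are non-symmetric, have purely atomic L\'evy measure, or have dependent coordinates.
\item For smooth coefficients, $\sup_{x,y}u_t(x,y)$ is comparable to $\sup_x1/\Lambda(x,t)$, where $\Lambda$ is an explicit determinant of weighted Lie brackets (Theorem \ref{T2}).
\item For smooth coefficients, the principal part is a curvilinear image of the law of a vector of iterated stable integrals (Theorem \ref{T3}).
\end{itemize}

Without \eqref{balance} the coefficients cannot be frozen on the box of the noise. We freeze them only on Euclidean balls, one radius $s$ at a time, and count the directions in which the noise is too weak to smooth at scale $s$. The integral of this number against $ds/s$ is the logarithm of the reciprocal volume of the box, whatever its orientation. Entropy turns this count into a logarithmic Sobolev inequality with the correct constant. For the finer results we combine the resulting bound with the drift reduction of \cite{KKR22} and the scaling maps of Nagel, Stein and Wainger \cite{NSW}.

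Weak uniqueness for \eqref{main} with cylindrical stable noise and $b=0$ goes back to \cite{BC}. Densities with Besov regularity were obtained in \cite{DF} and, for anisotropic noise, in \cite{FJR}. For Lipschitz $A$, the papers \cite{KRS,KR} prove the strong Feller property. In \cite{KR} the density is only shown to be lower semicontinuous, and the question of its boundedness is raised. Picard \cite{P} obtained the bound $ct^{-d/\alpha}$ for smooth coefficients and a single index. Sharp bounds with several indices are known for symmetric forms whose jumps follow fixed axes \cite{KK}. Bracket conditions for the existence and smoothness of densities of jump processes appear in \cite{KT,Ku,SZ}. Theorems \ref{T2} and \ref{T3} are modelled on the theory of hypoelliptic diffusions \cite{RS,NSW,JS,BA}.

Several tools are borrowed. The passage from functional inequalities to upper bounds is the method of Nash \cite{N}, with the iteration of Moser and Alikakos \cite{Al}. Decomposing entropy into scales is common in the study of self-similar measures \cite{V,Ki}. A related count of directions in the Fisher information is used in \cite{DGPR}, for measures satisfying a first order PDE. Lemma \ref{model} adapts Bismut's zero--one argument \cite{Bi} and the stratification method \cite{DLS}.

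The assumptions and theorems are stated in Section \ref{s2} and proved in Section \ref{s3}. Section \ref{s4} contains examples, which also identify the exact role of \eqref{balance}.

\section{Main results}\label{s2}

\subsection{Notation and assumptions}

Positive constants $c$ may change from line to line, and $\asymp$ denotes a two-sided bound. The class $C_b^\infty$ consists of the functions which are bounded together with all their derivatives. For vector fields $U,Y$ and a diffeomorphism $\Xi$ we write
$$\ad_UY=[U,Y]=DY\,U-DU\,Y,\qquad \Xi^*Y=(D\Xi)^{-1}\,Y\circ\Xi ,$$
and $\exp(Y)$ is the time one map of the flow of $Y$. The columns of $A$ are $a_1,\dots,a_d$, the flow of $b$ is $\chi_t$, and $\phi_z(x)=x+A(x)z$.

Throughout, $Z$ is a L\'evy process in $\R^d$ with L\'evy measure $\mu$ and no Gaussian part. Put
$$\Sigma(r)=\int_{|z|\le r}zz^T\mu(dz).$$

\medskip\noindent\textbf{(A)} There are $\alpha\in(0,2]$, $C_1\in(0,1]$ and continuous non-increasing functions $h_1,\dots,h_d:(0,1]\to(0,\infty)$ such that
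\begin{equation}\label{lsc}
h_i(\theta r)\ge C_1\theta^{-\alpha}h_i(r),\qquad \theta,r\in(0,1],
\end{equation}
and for every $r\in(0,1]$ the eigenvalues of $\Sigma(r)$ can be labelled so that $\lambda_i(r)\ge C_1r^2h_i(r)$.

\medskip\noindent\textbf{(B)} The functions $b$ and $A$ are Lipschitz, and $A$ and $A^{-1}$ are bounded.

\medskip\noindent\textbf{(I)} There is $C_0$ such that $\|f\circ\phi_z\|_1\le C_0\|f\|_1$ for all Borel $f$ and all $z\in\operatorname{supp}\mu$.

\medskip
Under \textbf{(B)} the equation has a unique strong solution. Condition \textbf{(I)} is the case $t=0$ of the condition with the same name in \cite{KKR22}. It is automatic for $|z|\le1/(2\operatorname{Lip}A)$, so it concerns only large jumps. Without it the density can be unbounded, even for equal indices \cite[Example 4.3]{KKR22}.

For $t\in(0,1]$ let
$$r_i(t)=\sup\{r\le1:\ h_i(r)\ge1/t\},\qquad V(t)=\prod_{i=1}^d\frac1{r_i(t)}.$$

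The finer results use the following assumption. It implies \textbf{(B)}, and also \textbf{(A)} with $\alpha=\min\alpha_i$ and $V(t)=t^{-\sum1/\alpha_i}$.

\medskip\noindent\textbf{(S)} The coordinates of $Z$ are independent and symmetric. Near the origin their L\'evy measures coincide with $\nu_i^0(dz)=c_i|z|^{-1-\alpha_i}dz$, where $\alpha_i\in(0,2)$. The functions $A$, $A^{-1}$ and $Db$ belong to $C_b^\infty$. Either $b$ is bounded, or $b$ is affine and $A$ is constant outside a compact set.

\medskip
Under \textbf{(S)} consider the vector fields
$$Y_{i,k,m}=\ad_b^m\big((Da_i)^{k-1}a_i\big),\quad k\ge1,\ m\ge0,\qquad\text{with weight } m+\frac k{\alpha_i}.$$
The weight of a bracket is the sum of the weights of its entries. Let $Y_1,\dots,Y_q$ list those of these fields and their iterated brackets whose weight is at most $1/\alpha$, and let $w_1,\dots,w_q$ be their weights. The list is finite and contains $a_1,\dots,a_d$. For $\bj=(j_1,\dots,j_d)$ write $Y_\bj=(Y_{j_1},\dots,Y_{j_d})$ and $w_\bj=\sum_kw_{j_k}$. Define
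$$\Lambda(x,t)=\max_\bj\,|\det Y_\bj(x)|\,t^{w_\bj},\qquad \Lambda(t)=\inf_{x\in\R^d}\Lambda(x,t).$$

\subsection{Main statements}

\begin{theorem}\label{T1}
Assume \textbf{(A)}, \textbf{(B)}, \textbf{(I)}. Then $X$ has a transition density, and there are $c,M,\gamma>0$ such that for $t\in(0,1]$ and all $x,x',y,y'\in\R^d$,
\begin{gather}
u_t(x,y)\le cV(t),\label{upper}\\
|u_t(x,y)-u_t(x',y')|\le ct^{-M}(|x-x'|+|y-y'|)^\gamma.\label{holder}
\end{gather}
The constants depend on $b$ and $A$ only through the bounds in \textbf{(B)} and \textbf{(I)}.
\end{theorem}

\begin{remark}
Let the coordinates of $Z$ be independent, with L\'evy measures $\nu_i$ and Pruitt functions $h_i(r)=\int(1\wedge z^2r^{-2})\nu_i(dz)$. Then \textbf{(A)} follows from \eqref{lsc} alone. Indeed, $h_i(\theta r)\le(\theta r)^{-2}\Sigma_{ii}(r)+h_i(r)$, and for a fixed small $\theta$ the left side is at least $2h_i(r)$.

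If the coordinates are also symmetric, their exponents are at most $2h_i(r)$ on $[-1/r,1/r]$. By Fourier inversion the density $\widetilde G_t$ of $Z_t$ then satisfies $\widetilde G_t(0)\ge cV(t)$. Thus \eqref{upper} gives $u_t\le c\widetilde G_t(0)$, which cannot be improved for constant coefficients.
\end{remark}

\begin{theorem}\label{T2}
Assume \textbf{(S)} and \textbf{(I)}. There are $c,t_*>0$ such that for $0<t\le t_*$,
$$\sup_yu_t(x,y)\ge\frac{c}{\Lambda(x,t)}\quad\text{for every }x,\qquad\text{and}\qquad \sup_{x,y}u_t(x,y)\asymp\frac1{\Lambda(t)}.$$
\end{theorem}

\begin{theorem}\label{T3}
Assume \textbf{(S)} and fix $x$. Among the tuples with $\det Y_\bj(x)\ne0$ choose one with the least weight $w_\bj$, and put
$$\Theta(v)=\exp\Big(\sum_{k=1}^dv_kY_{j_k}\Big)(x),\qquad \delta_tv=(t^{w_{j_1}}v_1,\dots,t^{w_{j_d}}v_d).$$
There is a random vector $\xi$ with an absolutely continuous law such that
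$$\big\|\Law(X_t)-\Law\big(\chi_t(\Theta(\delta_t\xi))\big)\big\|_{TV}\to0,\qquad t\to0^+.$$
The vector $\xi$ is the value at time $1$ of a triangular system with polynomial coefficients, driven by the stable processes with L\'evy measures $\nu_i^0$. This system is constructed in Section \ref{final}.
\end{theorem}

\begin{remark}
The paper \cite{KKR22} allows H\"older continuous $A$, under a balance condition which is then stricter than \eqref{balance}. We do not cover that case. Theorem \ref{T3} concerns a fixed starting point, and we claim no rate in it.
\end{remark}

\section{Proofs}\label{s3}

\subsection{Conventions}
In Sections \ref{ls} and \ref{small} we assume only \textbf{(A)} and \textbf{(B)}. Fix $K\ge1$ strictly larger than the Lipschitz constants of $b,A$ and the suprema of $|A|,|A^{-1}|$. Let $z_0=1/(2K)$. For $|z|\le z_0$ the map $\phi_z$ is a bi-Lipschitz bijection, with Jacobian
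$$J_z=1+\dv(Az)+O(|z|^2),\qquad 2^{-d}\le J_z\le2^d .$$
We use the notation
$$\cE(f)=\int_{|z|\le z_0}\|f\circ\phi_z-f\|_2^2\,\mu(dz),\qquad \Ent(\rho)=\int\rho\log\rho\,dx .$$
The centred Gaussian density with covariance $s^2I$ is $g_s$, and $\mathcal S$ is the Schwartz class. Put $n=d/\alpha$. By \eqref{lsc} we have $r_i(\theta t)\ge(C_1\theta)^{1/\alpha}r_i(t)$, so
\begin{equation}\label{doubling}
1\le V(\theta t)\le c\theta^{-n}V(t),\qquad\theta,t\in(0,1].
\end{equation}

\subsection{A logarithmic Sobolev inequality}\label{ls}

The first lemma shows that the energy controls one directional derivative at one scale.

\begin{lemma}\label{one}
Let $\rho\in\mathcal S$ be a probability density and $f=\sqrt\rho$. Let $0<\sigma\le s\le1$ with $\sigma\le z_0$, and let $e$ be a unit eigenvector of $\Sigma(\sigma)$ with eigenvalue $\lambda>0$. Then
$$s\,\|Ae\cdot\nabla(\rho*g_s)\|_1\le c\Big(s\lambda^{-1/2}(1+\cE(f))^{1/2}+\frac\sigma s+s\Big).$$
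\end{lemma}

\begin{proof}
Fix a real $\psi\in\mathcal S$ with $\int\psi=1$ and $\operatorname{supp}\widehat\psi\subset B(0,1/K)$. Put $\psi_\sigma=\sigma^{-d}\psi(\cdot/\sigma)$ and consider the seminorm
$$\mathsf n(z)=\|\dv((\rho Az)*\psi_\sigma)\|_1,\qquad z\in\R^d.$$
We claim that
\begin{equation}\label{nz}
\mathsf n(z)\le c(\|f\circ\phi_z-f\|_2+|z|),\qquad|z|\le\sigma .
\end{equation}

Write $a(x)=A(x)z$. The divergence at $y$ equals $\int\rho(x)a(x)\cdot\nabla\psi_\sigma(y-x)\,dx$. Replacing $a(x)$ by $a(y)$ changes it by at most $c|z|$ in $L^1(dy)$. For $|v|\le K\sigma$ define $\vartheta_v$ by
$$\widehat\vartheta_v(\omega)=\frac{i\omega\cdot v}{e^{i\omega\cdot v}-1}\,\widehat\psi(\sigma\omega).$$
On the support we have $|\omega\cdot v|\le1$. Hence, uniformly in $v$,
$$|\vartheta_v(w)|+\sigma|\nabla\vartheta_v(w)|\le c\sigma^{-d}(1+|w|/\sigma)^{-d-2}.$$
Moreover $v\cdot\nabla\psi_\sigma=\vartheta_v(\cdot+v)-\vartheta_v$. Take $v=a(y)$ and substitute $x\mapsto\phi_z(x)$ in the first of the two resulting integrals:
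\begin{multline*}
\int\rho(x)\,v\cdot\nabla\psi_\sigma(y-x)\,dx\\
=\int\Big[\rho(\phi_z(x))J_z(x)\,\vartheta_v\big(y-x+a(y)-a(x)\big)-\rho(x)\vartheta_v(y-x)\Big]dx.
\end{multline*}
Since $|a(y)-a(x)|\le K|z||y-x|\le|y-x|/2$, we have
$$\big|J_z(x)\vartheta_v(y-x+a(y)-a(x))-\vartheta_v(y-x)\big|\le c|z|\,\sigma^{-d}(1+|y-x|/\sigma)^{-d-1}.$$
Integration in $y$ gives $\mathsf n(z)\le c(\|\rho\circ\phi_z-\rho\|_1+|z|)$. Now \eqref{nz} follows from the Cauchy--Schwarz inequality.

Next, $e=\lambda^{-1}\int_{|z|\le\sigma}(e\cdot z)z\,\mu(dz)$ and $\int_{|z|\le\sigma}(e\cdot z)^2\mu(dz)=\lambda$. Therefore
$$\mathsf n(e)\le\lambda^{-1/2}\Big(\int_{|z|\le\sigma}\mathsf n(z)^2\mu(dz)\Big)^{1/2}\le c\lambda^{-1/2}(1+\cE(f))^{1/2}.$$
As $\|\nabla g_s-\psi_\sigma*\nabla g_s\|_1\le c\sigma/s^2$, we get
$$\|\dv((\rho Ae)*g_s)\|_1\le\mathsf n(e)+c\sigma/s^2 .$$
Finally, this divergence differs from $Ae\cdot\nabla(\rho*g_s)$ by at most $K\int|w||\nabla g_s(w)|\,dw=c$ in $L^1$.
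\end{proof}

The next inequality is the main estimate of the paper. It is essential that the coefficient of $\log V(t)$ is exactly one.

\begin{proposition}\label{logsob}
For every probability density $\rho\in\mathcal S$ and every $t\in(0,1]$,
$$\Ent(\rho)\le\log V(t)+c\big(1+t\,\cE(\sqrt\rho)\big)^{1/4}.$$
\end{proposition}

\begin{proof}
Let $\mathsf X$ have density $\rho$, and let $\mathsf G$ be an independent standard Gaussian vector. For $s\in(0,1]$ put $\mathsf Y=\mathsf X+s\mathsf G$ and
$$m_s=\E[\mathsf G\mid\mathsf Y]=-s\nabla\log(\rho*g_s)(\mathsf Y).$$
De Bruijn's identity states that $\frac d{ds}\Ent(\rho*g_s)=-s^{-1}\E|m_s|^2$. Since $\rho*g_1\le1$, it gives
\begin{equation}\label{bruijn}
\Ent(\rho)\le\int_0^1\E|m_s|^2\,\frac{ds}s .
\end{equation}

Let $H=1+t\cE(\sqrt\rho)$, $\bar r_i=z_0r_i(t)$ and $\mathcal I(s)=\{i:\bar r_i\ge s\}$. When $\mathcal I(s)$ is empty we use $\E|m_s|^2\le d$. Otherwise put
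$$\delta=\max_{i\in\mathcal I(s)}(s/\bar r_i)^{\alpha/4}\in[s,1],\qquad\sigma=\delta s\le z_0 .$$
Let $e_1,\dots,e_d$ be orthonormal eigenvectors of $\Sigma(\sigma)$, labelled as in \textbf{(A)}. For $i\in\mathcal I(s)$,
$$\lambda_i(\sigma)\ge C_1\sigma^2h_i(s)\ge C_1^2\sigma^2\delta^{-4}t^{-1}=C_1^2s^2\delta^{-2}t^{-1}.$$
Thus Lemma \ref{one} yields
\begin{equation}\label{active}
\E|A(\mathsf Y)e_i\cdot m_s|=s\|Ae_i\cdot\nabla(\rho*g_s)\|_1\le c\delta H^{1/2},\qquad i\in\mathcal I(s).
\end{equation}

Let $\Pi(y)$ be the orthogonal projection onto the span of $A(y)e_i$, $i\in\mathcal I(s)$. By \textbf{(B)} it is Lipschitz in $y$ with constant $c$, and $|\Pi(y)v|\le c\sum_{i\in\mathcal I(s)}|A(y)e_i\cdot v|$. Since $\E|m_s|^3\le\E|\mathsf G|^3$, we obtain
$$\E|\Pi(\mathsf Y)m_s|^2\le\big(\E|\Pi(\mathsf Y)m_s|\big)^{1/2}\big(\E|m_s|^3\big)^{1/2}\le c\delta^{1/2}H^{1/4}.$$
In the remaining directions we use the conditional Jensen inequality, and then the independence of $\mathsf X$ and $\mathsf G$:
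\begin{align*}
\E|(I-\Pi(\mathsf Y))m_s|^2&\le\E|(I-\Pi(\mathsf Y))\mathsf G|^2\\
&\le\E|(I-\Pi(\mathsf X))\mathsf G|^2+cs=d-\#\mathcal I(s)+cs .
\end{align*}
In all cases, therefore,
$$\E|m_s|^2\le\#\{i:\bar r_i<s\}+cs+cH^{1/4}\sum_{i\in\mathcal I(s)}(s/\bar r_i)^{\alpha/8}.$$
Insert this into \eqref{bruijn}. The first term contributes $\sum_i\log(1/\bar r_i)=\log V(t)+d\log(1/z_0)$, and the others contribute at most $cH^{1/4}$.
\end{proof}

\begin{corollary}\label{nashcor}
For non-zero $0\le f\in\mathcal S$ and $T,s\in(0,1]$,
\begin{gather}
\|f\|_2^2\Big(\frac{\|f\|_2^2}{c_0V(T)\|f\|_1^2}\Big)^{1/n}\le\|f\|_2^2+T\cE(f),\label{nash}\\
\|f-f*g_s\|_2\le cs^{\alpha/8}\big(\|f\|_2^2+\cE(f)\big)^{1/2}.\label{besov}
\end{gather}
\end{corollary}

\begin{proof}
We may assume $\|f\|_2=1$. Put $\rho=f^2$. By Jensen's inequality $\Ent(\rho)\ge-2\log\|f\|_1$. Proposition \ref{logsob} with $t=T/(1+T\cE(f))$, together with \eqref{doubling}, gives \eqref{nash}.

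From \eqref{active} with $t=1$ we get
$$s\|\nabla(\rho*g_s)\|_1\le cs^{\alpha/4}(1+\cE(f))^{1/2}$$
for $s\le\min\bar r_i$. For the other $s\le1$ this bound is trivial. Since
$$\|\partial_s(\rho*g_s)\|_1=s\|\Delta(\rho*g_s)\|_1\le c\|\nabla(\rho*g_{s/\sqrt2})\|_1,$$
the same bound holds for $\|\rho-\rho*g_s\|_1$. Taking $s=|v|$ we find
$$\|f(\cdot+v)-f\|_2^2\le\|\rho(\cdot+v)-\rho\|_1\le c|v|^{\alpha/4}(1+\cE(f))$$
for $|v|\le1$, and hence for all $v$. Averaging against $g_s$ proves \eqref{besov}.
\end{proof}

\subsection{The equation with small jumps}\label{small}

Remove from $Z$ the jumps larger than $z_0$. After adding to $b$ a term $A(x)v_0$ with a constant vector $v_0$, the generator of the resulting equation is
$$Lf=b\cdot\nabla f+\int_{|z|\le z_0}\big(f\circ\phi_z-f-Az\cdot\nabla f\big)\mu(dz).$$
Let $P_t$ be its semigroup, and let $P_t^*$ be the dual action on measures.

\begin{lemma}\label{trunc}
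For $t\in(0,1]$,
\begin{gather}
\|P_t^*\|_{1\to\infty}\le cV(t),\qquad\|P_t^*\|_{2\to2}\le c,\qquad\|P_t^*\|_{2\to\infty}\le ct^{-n/2},\label{ultra}\\
\|P_t^*\rho\|_\infty\le c\max(\|\rho\|_1,\|\rho\|_\infty).\label{infty}
\end{gather}
The kernel $p_t$ of $P_t$ satisfies \eqref{holder}, and
\begin{equation}\label{l2holder}
\|p_t(x,\cdot)-p_t(x',\cdot)\|_2\le ct^{-M}|x-x'|^\gamma .
\end{equation}
\end{lemma}

\begin{proof}
We first mollify $b$ and $A$, and prove estimates which do not depend on the mollification. For the mollified coefficients the solutions form a flow $\Phi_t$ of smooth diffeomorphisms. The derivatives of $\Phi_t$ and the matrix $(D\Phi_t)^{-1}$ have moments of all orders, bounded in $x$ and $t\le1$ \cite{FK}, \cite[Chapter 3]{Ku}. The bounds for $D\Phi_t$ and its inverse do not depend on the mollification, because these matrices solve linear equations involving only $Db$ and $DA$.

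For $0\le\rho_0\in\mathcal S$ we have
\begin{equation}\label{push}
\rho_t:=P_t^*\rho_0=\E\big[(\rho_0/\mathcal J_t)\circ\Phi_t^{-1}\big],\qquad\mathcal J_t=\det D\Phi_t>0 .
\end{equation}
A change of variables bounds all polynomially weighted Sobolev norms of $\rho_t$. Hence $\rho_t$ is a $C^1$ curve in $\mathcal S$ which solves $\partial_t\rho=L^*\rho$.

\smallskip\emph{Step 1: energy inequality.}
Let $p=2^k$ with $k\ge1$, and write $\tilde\rho=\rho\circ\phi_z$. Then
$$\frac d{dt}\int\rho^p=p\int\rho\,L(\rho^{p-1})=-(p-1)\int\rho^p\dv b+\int_{|z|\le z_0}I_z\,\mu(dz),$$
where $I_z=\int[p\rho\tilde\rho^{p-1}-p\rho^p+(p-1)\rho^p\dv(Az)]$. Adding $(p-1)\int(\rho^p-\tilde\rho^pJ_z)=0$ gives
$$I_z=-\int\big[\rho^p+(p-1)\tilde\rho^p-p\rho\tilde\rho^{p-1}\big]+(p-1)\int\big[(\rho^p-\tilde\rho^p)\dv(Az)+O(|z|^2)\tilde\rho^p\big].$$
Put $F=\rho^{p/2}$ and $\tilde F=F\circ\phi_z$. By convexity of $a\mapsto a^{p/2}$, the first bracket is at least $(F-\tilde F)^2$. The second term is at most $cp|z|\|F-\tilde F\|_2\|F\|_2+cp|z|^2\|F\|_2^2$. Consequently
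\begin{equation}\label{energy}
\frac d{dt}\int\rho_t^p\le-\frac12\cE(\rho_t^{p/2})+cp^2\int\rho_t^p .
\end{equation}
The case $p=2$ gives $\|P_t^*\|_{2\to2}\le c$.

\smallskip\emph{Step 2: iteration.}
Fix $T\le1$ and suppose that $\|\rho_t\|_{p/2}\le a$ on $[t',T]$. By \eqref{nash} and \eqref{energy}, the function $w(t)=\|\rho_t\|_p^p/(c_0V(T)a^p)$ satisfies
$$Tw'\le-\tfrac12w^{1+1/n}+cp^2w .$$
So $Tw'\le-\frac14w^{1+1/n}$ whenever $w\ge(4cp^2)^n$, and therefore
\begin{equation}\label{ode}
w(t)\le\max\Big\{(4cp^2)^n,\ \min\Big(w(t'),\Big(\frac{4nT}{t-t'}\Big)^n\Big)\Big\}.
\end{equation}

Let $\ell_k$ be the supremum of $\|\rho_t\|_{2^k}$ over $T(1-2^{-k})\le t\le T$. Then \eqref{ode} gives
$$\ell_k\le\big(c\,4^{nk}V(T)\big)^{2^{-k}}\ell_{k-1}.$$
Iterating from $\ell_0=\|\rho_0\|_1$, or from $\ell_1\le c\|\rho_0\|_2$, proves \eqref{ultra}.

Next take $T=1$ and $t'=0$. By \eqref{ode}, the same recursion holds for the numbers $\max(\|\rho_0\|_1,\|\rho_0\|_\infty,\sup_{t\le1}\|\rho_t\|_{2^k})$. This proves \eqref{infty}. By positivity and approximation these bounds extend to general data.

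From now on $\rho_0$ is a probability density. By \eqref{ultra} and \eqref{energy},
\begin{equation}\label{apriori}
\sup_{t/4\le r\le t}\|\rho_r\|_p\le ct^{-n}\quad(1\le p\le\infty),\qquad\int_{t/4}^t\cE(\rho_r)\,dr\le ct^{-n}.
\end{equation}

\smallskip\emph{Step 3: the variable $x$.}
Let $\rho_0'$ be the translate of $\rho_0$ by $v$, where $0<|v|\le1$. Choose $r\in[t/4,t/2]$ with $\cE(\rho_r)+\cE(\rho_r')\le ct^{-n-1}$. Since $\E|\Phi_r(x+v)-\Phi_r(x)|\le c|v|$, we have
$$\|(\rho_r-\rho_r')*g_s\|_2\le c|v|s^{-1-d/2}.$$
Take $s=|v|^{1/(d+2)}$ and apply \eqref{besov} to $\rho_r$ and $\rho_r'$. Then apply $P_{t-r}^*$ and use \eqref{ultra}. The result is
$$\|\rho_t-\rho_t'\|_2+\|\rho_t-\rho_t'\|_\infty\le ct^{-M}|v|^\gamma .$$

\smallskip\emph{Step 4: the variable $y$.}
Let $2\le p<\infty$ and $\tau\le1$, and put $R_\tau f=\E[f\circ\Phi_\tau^{-1}]$. We claim that
\begin{equation}\label{R}
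\|\nabla R_\tau f\|_p\le c_p\|\nabla f\|_p,\qquad\|P_\tau^*f-R_\tau f\|_p\le c_p\tau^{1/4}\|f\|_p .
\end{equation}
The first bound follows from a change of variables and the moment bounds for $(D\Phi_\tau)^{\pm1}$. By \eqref{push}, the norm in the second is at most $\E\mathcal D$, where
$$\mathcal D^p=\int|f|^p\,|\mathcal J_\tau-1|^p\,\mathcal J_\tau^{1-p}\,dx .$$

Let $\Omega_0$ be the event that no jump larger than $r=\tau^{1/4}$ occurs up to time $\tau$. Then $\Pp(\Omega_0^c)\le c\tau r^{-2}=c\tau^{1/2}$. So $\E[\mathcal D;\Omega_0^c]\le c_p\tau^{1/4}\|f\|_p$ by the Cauchy--Schwarz inequality.

On $\Omega_0$ the flow coincides with the flow $\Phi'$ obtained by deleting these jumps and keeping their compensator. The compensator is a drift with Lipschitz constant at most $c/r$. Kunita's moment inequality and Gronwall's lemma give, for $k\ge2$,
$$\E|D\Phi'_\tau-I|^k\le c_k\big((\tau/r)^k+\tau^{k/2}+\tau r^{k-2}\big)\le c_k\tau^{k/4}.$$
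Hence $\E[\mathcal D^p;\Omega_0]\le c_p\tau^{p/4}\|f\|_p^p$, and \eqref{R} follows.

Given $\eps,s\in(0,1]$, use \eqref{apriori} to choose $\tau\in[\eps t/4,\eps t/2]$ with $\cE(\rho_{t-\tau})\le c\eps^{-1}t^{-n-1}$. With $f=\rho_{t-\tau}*g_s$, write
$$\rho_t=P_\tau^*(\rho_{t-\tau}-f)+(P_\tau^*f-R_\tau f)+R_\tau f .$$
Estimate the first term by \eqref{besov} and $\|P_\tau^*\|_{2\to p}\le c\tau^{-n/2}$, and the other two by \eqref{R}. For $0<|v|\le1$ this gives
$$\|\rho_t(\cdot+v)-\rho_t\|_p\le c_pt^{-n-1}\big(\eps^{-n-1}s^{\alpha/8}+\eps^{1/4}+|v|/s\big).$$
Choose $s=|v|^{1/2}$ and $\eps^{n+2}=s^{\alpha/8}$. The right side is then at most $c_pt^{-n-1}|v|^{\gamma'}$, where $\gamma'>0$ does not depend on $p$. For $p>d/\gamma'$, the embedding $B^{\gamma'}_{p,\infty}\subset C^{\gamma'-d/p}$ gives a H\"older bound for $\rho_t$.

Finally take $\rho_0=g_\eps(\cdot-x)$, and let $\eps$ and the mollification parameter tend to zero. The laws converge weakly to $P_t^*\delta_x$, by stability of Lipschitz equations. By the Arzel\`a--Ascoli theorem the densities converge locally uniformly in $(x,y)$. All the estimates pass to the limit.
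\end{proof}

\subsection{Drift reduction and scaling maps}\label{scaling}

Here and in Section \ref{modelsec} we assume \textbf{(S)}. We use the following theorem of Nagel, Stein and Wainger \cite{NSW}, in the uniform form proved by Street \cite[Section 4]{St}.

\begin{theorem}\label{nsw}
Let $U_1,\dots,U_q$ be vector fields on $\R^d$ with $[U_j,U_k]=\sum_lc_{jk}^lU_l$, where the $U_j$ and $c_{jk}^l$ lie in a bounded subset of $C_b^\infty$. Suppose that $\kappa\in(0,1]$ and
$$|\det U_\bj(x)|\ge\kappa\max_{\bj'}|\det U_{\bj'}(x)|>0 .$$
Then the map $\Psi(v)=\exp(\sum_kv_kU_{j_k})(x)$ is injective on a ball $B=B(0,\eta)$. On this ball $|\det D\Psi|\asymp|\det U_\bj(x)|$, and the fields $\Psi^*U_j$ are bounded in every $C^m(B)$. The radius and the bounds depend only on $d$, $q$, $\kappa$ and the bounded subset, and the $C^m$ bound also on $m$.
\end{theorem}

The theorem applies to $U_j=t^{w_j}Y_j$, uniformly in $t\le1$. Indeed, if $w_j+w_k\le1/\alpha$, then $[U_j,U_k]$ is one of the $U_l$. Otherwise we use the identity
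\begin{equation}\label{absorb}
t^wY=\sum_{i=1}^dt^{w-1/\alpha_i}(A^{-1}Y)_i\;t^{1/\alpha_i}a_i,
\end{equation}
whose coefficients are bounded in $C_b^\infty$ when $w\ge1/\alpha$ and $Y\in C_b^\infty$. Denote the resulting map by $\Theta_{x,t}$. Thus
\begin{equation}\label{jac}
|\det D\Theta_{x,t}|\asymp\Lambda(x,t)\quad\text{on }B .
\end{equation}

By a \emph{system} we mean a family of vector fields $W_i(s,\zeta,\cdot)$, $i=1,\dots,d$, which is smooth in all variables for $s\in[0,1]$, $|\zeta|\le R$. Its jump maps $\varphi=\varphi_{i,s,\zeta}$ are defined by
$$\partial_\zeta\varphi=D\varphi\;W_i(s,\zeta,\cdot),\qquad\varphi_{i,s,0}=\mathrm{id}.$$
Equivalently, $\varphi^{-1}$ is the flow of $-W_i$, with $\zeta$ as the time variable. The equation of the system is
\begin{equation}\label{sys}
d\xi_s=\sum_{i=1}^d\mathrm{P.V.}\int_{|\zeta|\le R}\big(\varphi_{i,s,\zeta}(\xi_{s-})-\xi_{s-}\big)N_i(ds,d\zeta),\qquad\xi_0=0 .
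\end{equation}
Here the $N_i$ are independent Poisson measures with intensities $ds\,\nu_i^0(d\zeta)$. The principal value is the limit in probability of the sums over $|\zeta|>\delta$. By symmetry it equals the compensated integral plus a smooth drift. It\^o's formula then takes a simple form: the increment of a smooth function of $(s,\xi_s)$ is the integral of its $s$-derivative plus the principal value sum of its jumps.

For small $z$, the maps $x\mapsto x+za_i(x)$ are the jump maps of the fields $(I+zDa_i)^{-1}a_i$. As in \cite{KKR22}, the process $\chi_{-s}(X_s)$ has no drift, and its jump maps are the original ones conjugated by $\chi_s$. Accordingly, for small $t$ we put
\begin{equation}\label{W}
W_i^{x,t}(s,\zeta,\cdot)=\Theta_{x,t}^*\,\chi_{ts}^*\Big(t^{1/\alpha_i}\big(I+t^{1/\alpha_i}\zeta Da_i\big)^{-1}a_i\Big).
\end{equation}
Let $N_i$ record the jumps of $s\mapsto t^{-1/\alpha_i}Z^i_{ts}$ of size at most $R$. For small $t$ it has the required intensity. By It\^o's formula and pathwise uniqueness, the solution of \eqref{sys} for this system satisfies
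\begin{equation}\label{conj}
X_{ts}=\chi_{ts}(\Theta_{x,t}(\xi_s))
\end{equation}
as long as no larger jump has occurred, and $\xi$ and the integral curves defining its jumps stay in the chart.

\begin{lemma}\label{bounded}
For $R=1$ and small $t$, the fields $W_i^{x,t}$ are bounded in every $C^m([0,1]\times[-1,1]\times B)$, uniformly in $x$ and $t$. Moreover,
\begin{equation}\label{jets}
\partial_s^m\partial_\zeta^{k-1}W_i^{x,t}(0,0,\cdot)=(-1)^{k-1}(k-1)!\;\Theta_{x,t}^*\big(t^{m+k/\alpha_i}Y_{i,k,m}\big).
\end{equation}
\end{lemma}

\begin{proof}
Formula \eqref{jets} follows from the Neumann series and $\partial_s\chi_s^*Y=\chi_s^*[b,Y]$. By \textbf{(S)}, the field $\chi_s^*((I+zDa_i)^{-1}a_i)$ is of class $C_b^\infty$ in all variables for $s\le1$ and small $z$. By Taylor's formula, the field to which $\Theta_{x,t}^*$ is applied in \eqref{W} equals
$$\sum_{m+k/\alpha_i\le1/\alpha}\frac{s^m(-\zeta)^{k-1}}{m!}\,t^{m+k/\alpha_i}Y_{i,k,m}+t^{1/\alpha}\mathcal R_t(s,\zeta,\cdot),$$
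with $\mathcal R_t$ bounded in $C_b^\infty$. By \eqref{absorb}, this is a combination of the $U_j$ with coefficients bounded in $C_b^\infty$. The derivatives of $\Theta_{x,t}$ are uniformly bounded, so Theorem \ref{nsw} finishes the proof.
\end{proof}

We call a system \emph{bracket generating} if the fields $\partial_s^m\partial_\zeta^kW_i(0,0,\cdot)$ and their iterated brackets span $\R^d$ at the origin. The vectors $(\Theta_{x,t}^*U_{j_k})(0)$ form the standard basis. So by \eqref{jets}, every $C^\infty$ limit of systems $W^{x,t}$ with a common $\bj$ is bracket generating.

\subsection{Convergence in variation}\label{modelsec}

\begin{lemma}\label{model}
Let $W^l$, $l\le\infty$, be systems supported in one compact set, with a common finite $R$. Suppose that $W^l\to W^\infty$ in $C^\infty$ and that $W^\infty$ is bracket generating. Then the solutions $\xi^l$ converge to $\xi^\infty$ uniformly on $[0,1]$ in probability. For every $\tau\in(0,1]$ the law of $\xi_\tau^\infty$ is absolutely continuous, and $\Law(\xi^l_\tau)\to\Law(\xi^\infty_\tau)$ in total variation.
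\end{lemma}

\begin{proof}
All jump maps are diffeomorphisms, so each equation generates a flow of diffeomorphisms \cite{FK}. The usual moment estimates for differences of solutions and of their derivatives, together with the Sobolev embedding, show that the flows converge in probability in $C^1_{loc}$, uniformly in time. The same holds for the flows driven only by the jumps with $|\zeta|\le\delta$.

\smallskip\emph{Step 1: non-degeneracy.}
Drop the index $\infty$, and let $\Xi_s$ be the flow. Suppose that $N_i$ has an atom at $(s,\zeta)$ with $s\le\tau$. The derivative of $\xi_\tau$ with respect to this $\zeta$ is $D\Xi_\tau(0)$ applied to
\begin{equation}\label{vec}
\big(\Xi_{s-}^*W_i(s,\zeta,\cdot)\big)(0).
\end{equation}
We show that the vectors \eqref{vec} span $\R^d$ almost surely. Their span over the atoms with $s\le\eps$ is constant for all small $\eps$, and this limiting space is deterministic by Blumenthal's law. Suppose that a vector $p\ne0$ is orthogonal to it.

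Let $\mathcal N$ be the space of smooth compactly supported fields $U(s,\cdot)$ such that, almost surely,
$$p\cdot(\Xi_s^*U(s,\cdot))(0)=0\quad\text{for all sufficiently small }s\ge0 .$$
We use the following observation.

\smallskip
$(*)$ \emph{Let $U(s,\zeta,\cdot)$ be a smooth compactly supported family. Suppose that, almost surely, $f_s(\zeta)=p\cdot(\Xi_{s-}^*U(s,\zeta,\cdot))(0)$ vanishes at all atoms of $N_i$ with small $s$. Then $\partial_\zeta^kU(\cdot,0,\cdot)\in\mathcal N$ for all $k\ge0$.}

\smallskip
To see this, let $T$ be the infimum of the times of the atoms at which $f$ does not vanish, truncated at $1$. Then $T>0$, and there is at most one such atom in $(0,T]$. The compensation formula gives
$$\E\int_0^T\nu_i^0\{|\zeta|\le R:\ f_s(\zeta)\ne0\}\,ds\le1 .$$
The measure $\nu_i^0$ is infinite near $0$. So for almost every $s<T$ the zeros of $f_s$ accumulate at $0$, and all derivatives of $f_s$ vanish there. Right continuity in $s$ proves $(*)$.

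By $(*)$, the fields $W_{i,k}=\partial_\zeta^kW_i(\cdot,0,\cdot)$ belong to $\mathcal N$. Now let $U\in\mathcal N$. The process $p\cdot(\Xi_s^*U)(0)$ has no jumps at small times, and this has two consequences.

First, It\^o's formula for the pair $(\xi_s,D\Xi_s(0))$, in the principal value form, shows that $\partial_sU\in\mathcal N$.

Second, $(*)$ applies to $\varphi_{i,s,\zeta}^*U-U$. So the operators $T_k=\partial_\zeta^k\varphi_{i,s,\zeta}^*|_{\zeta=0}$ preserve $\mathcal N$. From $\partial_\zeta\varphi^*U=[W_i,\varphi^*U]$ we get
$$T_{k+1}=\ad_{W_{i,k}}+\sum_{j<k}\binom kj\ad_{W_{i,j}}T_{k-j}.$$
By induction, every $\ad_{W_{i,k}}$ preserves $\mathcal N$.

Taking commutators with $\partial_s$, we see that every $\ad_{\partial_s^mW_{i,k}}$ preserves $\mathcal N$. Thus $\mathcal N$ contains the Lie algebra generated by the fields $\partial_s^mW_{i,k}$. At $s=0$ this contradicts the bracket condition.

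\smallskip\emph{Step 2: stratification.}
Fix $\delta>0$. Condition on all atoms with $|\zeta|\le\delta$, and on the times and types of the finitely many other atoms in $[0,\tau]$. The vector $\boldsymbol\zeta$ of the sizes of the latter has a conditional density. We have $\xi_\tau^l=F_l(\boldsymbol\zeta)$, where $F_l$ is a composition of jump maps and small-jump flows. From any subsequence we can extract a further one along which $F_l\to F_\infty$ in $C^1$ almost surely.

Let $O$ be the open set where $DF_\infty$ has rank $d$, and let $\pi$ be the conditional law of $\boldsymbol\zeta$ restricted to $O$. Then $(F_\infty)_*\pi$ is absolutely continuous, and $(F_l)_*\pi\to(F_\infty)_*\pi$ in total variation. Indeed, by approximation and a partition of unity it suffices to treat a continuous density with small support. There $F_\infty$ can be completed by coordinate functions to a diffeomorphism. The same completion works for $F_l$ with large $l$, and the change of variables formula applies.

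By Step 1, $\Pp(\boldsymbol\zeta\notin O)\to0$ as $\delta\to0$. Averaging over the conditioning and letting $\delta\to0$ proves the lemma.
\end{proof}

\subsection{Proofs of the main results}\label{final}

\begin{proof}[Proof of Theorem \ref{T1}]
Put $\lambda_0=\mu\{|z|>z_0\}$ and $\mathcal B\rho=\int_{|z|>z_0}(\phi_z)_*\rho\,\mu(dz)$. By \textbf{(I)}, the operator $\mathcal B$ is bounded on $L^1$ and $L^\infty$, and hence on $L^2$. Let $\mathcal U_t$ be the semigroup of \eqref{main}. Conditioning on the large jumps gives
\begin{equation}\label{series}
\mathcal U_t^*=e^{-\lambda_0t}\sum_{k\ge0}\ \int_{s_0+\dots+s_k=t}P_{s_k}^*\mathcal B\cdots\mathcal BP_{s_0}^*\;ds_1\cdots ds_k .
\end{equation}
The simplex has volume $t^k/k!$. By \eqref{infty} every factor is bounded on $L^1\cap L^\infty$, so
\begin{equation}\label{Uinfty}
\|\mathcal U_t^*\rho\|_\infty\le c\max(\|\rho\|_1,\|\rho\|_\infty),\qquad t\le1 .
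\end{equation}
In each product one of the $s_j$ is at least $t/(k+1)$. Apply \eqref{ultra} and \eqref{doubling} to that factor. The kernel of the product is then at most $c^{k+1}V(t)$, and summation gives \eqref{upper}.

Let $\Delta=|x-x'|+|y-y'|\in(0,1]$ and $\eps\in(0,1]$. The term $k=0$ satisfies \eqref{holder} by Lemma \ref{trunc}. For $k\ge1$, the part of the simplex where $\min(s_0,s_k)<\eps t$ has relative volume at most $2k\eps$. These parts contribute at most $c\eps V(t)$ in total.

On the rest of the simplex, the increment in $y$ is controlled by the H\"older bound for $p_{s_k}$. The increment in $x$ is controlled by \eqref{l2holder} for $p_{s_0}$, the $L^2$ bounds for the middle factors, and $\|P_{s_k}^*\|_{2\to\infty}$. Hence, for some $M'$,
$$|u_t(x,y)-u_t(x',y')|\le c\eps t^{-n}+c(\eps t)^{-M'}\Delta^\gamma .$$
The choice $\eps=\Delta^{\gamma/(M'+1)}$ proves \eqref{holder} with new exponents. For $\Delta>1$ it follows from \eqref{upper}.
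\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
For each $(x,t)$ choose $\bj$ attaining the maximum in $\Lambda(x,t)$. Multiply $W^{x,t}$ by a fixed cut-off function which is supported in $B$ and equals $1$ on $\frac12B$. Fix $R\le1$ so small that $R\sup|W^{x,t}|<\eta/4$ for all $x$ and all small $t$. Then the cut-off does not affect jumps which start in $\frac14B$. Let $\xi^{x,t}$ be the solution of the cut-off system.

By Lemma \ref{bounded} and Doob's inequality, $\E\sup_{s\le\tau}|\xi_s^{x,t}|^2\le c\tau$. The rescaled noise has jumps larger than $R$ at a bounded rate. So we can fix $\tau\in(0,1]$, independent of $x$ and $t$, such that with probability at least $3/4$,
\begin{equation}\label{event}
\xi_\tau^{x,t}\in\tfrac14B\qquad\text{and}\qquad X_{\tau t}=\chi_{\tau t}\big(\Theta_{x,t}(\xi_\tau^{x,t})\big).
\end{equation}

By Lemma \ref{bounded}, every sequence of the cut-off systems has a subsequence which converges in $C^\infty$ to a bracket generating system. By Lemma \ref{model}, the vectors $\xi_\tau^{x,t}$ have densities, and these densities form a relatively compact subset of $L^1$. In particular they are uniformly integrable.

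Combine this with \eqref{event} and \eqref{jac}, using $\det D\chi_{\tau t}\asymp1$ and $\Lambda(x,\tau t)\asymp\Lambda(x,t)$. We obtain $c_1,c_2,t_*>0$ such that for all $x$ and $t\le t_*$:
\begin{itemize}
\item[(i)] there is a set $E$ with $|E|\le c_2\Lambda(x,t)$ and $\Pp_x(X_t\in E)\ge3/4$;
\item[(ii)] every set $E$ with $|E|\le c_1\Lambda(x,t)$ satisfies $\Pp_x(X_t\in E)\le1/2$.
\end{itemize}
Statement (i) gives both lower bounds.

For the upper bound, note that the set $\{y:u_t(x,y)>1/(c_1\Lambda(t))\}$ has measure at most $c_1\Lambda(t)$. By (ii) we can therefore split $\mathcal U_t=G_t+H_t$ into non-negative kernels, where $G_t$ has density at most $1/(c_1\Lambda(t))$ and $H_t1\le1/2$. Put $t_k=t/(2k(k+1))$, so that $\sum_{k\ge1}t_k=t/2$. Repeated splitting gives
$$\mathcal U_t=\sum_{k\ge1}H_{t_1}\cdots H_{t_{k-1}}G_{t_k}\,\mathcal U_{t-t_1-\dots-t_k},$$
because the remainder after $k$ steps has mass at most $2^{-k}$.

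The kernel $H_{t_1}\cdots H_{t_{k-1}}G_{t_k}$ has mass at most $2^{1-k}$ and density at most $2^{1-k}/(c_1\Lambda(t_k))$. By its definition, $\Lambda$ is bounded and satisfies $\Lambda(\theta t)\ge\theta^n\Lambda(t)$ for $\theta\le1$. Hence \eqref{Uinfty} and the continuity of $u_t$ give
$$u_t(x,y)\le c\sum_{k\ge1}\frac{2^{-k}}{\Lambda(t_k)}\le\frac c{\Lambda(t)}\sum_{k\ge1}2^{-k}k^{2n}\le\frac c{\Lambda(t)}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Since $w_\bj$ is minimal, Theorem \ref{nsw} applies with this $\bj$ and with one $\kappa>0$ for all $t\le1$. We have $\Theta_{x,t}=\Theta\circ\delta_t$, so
$$W_i^{x,t}(s,\zeta,v)=t^{1/\alpha_i}\,\delta_{1/t}W_i^{x,1}\big(ts,\,t^{1/\alpha_i}\zeta,\,\delta_tv\big),$$
where $W_i^{x,1}$ is defined by \eqref{W} near the origin. For small $t$ these formulas make sense on any given bounded set.

Give the variables $s,\zeta,v_l$ the weights $1,1/\alpha_i,w_{j_l}$. By Lemma \ref{bounded}, the left side stays bounded near the origin as $t\to0$. Hence the Taylor series of the $k$-th component of $W_i^{x,1}$ contains no monomial of weight less than $w_{j_k}-1/\alpha_i$. Let the $k$-th component of $\widehat W_i$ be the sum of the terms of exactly this weight. Then $W^{x,t}\to\widehat W$ in $C^\infty$ on bounded sets, and $\widehat W$ is a polynomial, bracket generating system.

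The $k$-th component of $\widehat W_i$ involves only those $v_l$ with $w_{j_l}<w_{j_k}$. So the increments $\widehat\varphi_{i,s,\zeta}(v)-v$ of its jump maps are polynomials with the same triangular structure. Equation \eqref{sys} for $\widehat W$, with $R=\infty$, can therefore be solved one coordinate at a time, without explosion. Call the solution $\widehat\xi$, and put $\xi=\widehat\xi_1$.

Let $\eps>0$. Choose $R$ so that a jump larger than $R$ occurs in $[0,1]$ with probability less than $\eps$, both for the stable noise and for the rescaled noise with small $t$. Choose a ball $B'$ centred at $0$ which contains the path of $\widehat\xi$ with probability at least $1-\eps$. Multiply $W^{x,t}$ and $\widehat W$ by one cut-off function. We take it equal to $1$ on a ball so large that, for small $t$, jumps of size at most $R$ starting in $2B'$ are not affected.

Apply Lemma \ref{model} to the cut-off systems. The limiting solution coincides with $\widehat\xi$ and stays in $B'$ with probability at least $1-2\eps$. By uniform convergence, \eqref{conj} holds at $s=1$ with probability at least $1-4\eps$ for small $t$. The laws of the cut-off solutions at time $1$ converge in total variation to an absolutely continuous law, and measurable maps do not increase the total variation distance. Since $\eps$ is arbitrary, both assertions follow.
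\end{proof}

\section{Examples}\label{s4}

In the first two examples $d=2$, and $Z^1,Z^2$ are independent symmetric stable processes with indices $\alpha<\beta$. The maps $\phi_z$ preserve Lebesgue measure, so \textbf{(I)} holds.

\begin{example}\label{ex1}
Let $A=I$ and $b(x)=(x_2,-x_1)^T$, as in \cite[Example 4.5]{KKR22}. The field $[b,a_2]=-a_1$ has weight $1+1/\beta$. Theorem \ref{T2} gives
$$\sup_{x,y}u_t(x,y)\asymp t^{-1/\beta-\min(1/\alpha,\,1+1/\beta)}.$$
This explains the exponent $1+2/\beta$ in the upper bound for $u_t(0,0)$ found there.
\end{example}

\begin{example}\label{ex2}
Let $b=0$, $a_1=(1,0)^T$ and $a_2=(\sin x_2,1)^T$. The columns commute. However, $(Da_2)a_2=(\cos x_2,0)^T$ has weight $2/\beta$, and its bracket with $a_2$ has weight $3/\beta$. Thus
$$\Lambda(x,t)\asymp t^{1/\beta}\big(t^{1/\alpha}+|\cos x_2|\,t^{2/\beta}+t^{3/\beta}\big),\qquad\sup_{x,y}u_t(x,y)\asymp t^{-1/\beta-\min(1/\alpha,\,3/\beta)}.$$

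Let $\beta>2\alpha$ and $x=0$. With $Y_\bj=((Da_2)a_2,a_2)$, the limit in Theorem \ref{T3} is
$$\xi=\Big(-\frac12\sum_{s\le1}(\Delta Z_s^2)^2,\ Z_1^2\Big).$$
The coordinate $Z^1$ has disappeared from the principal part. Although the noise is symmetric, $X_t$ concentrates on one side of the integral curve of $a_2$.
\end{example}

\begin{example}
Assume \textbf{(S)}, let $\beta=\max\alpha_i$, and let $Q(x)$ be the minimal weight $w_\bj$ in Theorem \ref{T3}. Then $\Lambda(x,t)\asymp t^{Q(x)}$ for fixed $x$. We have $Q(x)=\sum1/\alpha_i$ for all coefficients and all $x$ if and only if
$$\beta\le2\alpha\qquad\text{and}\qquad 1/\alpha-1/\beta\le1 .$$
Indeed, every entry of the list $Y_1,\dots,Y_q$ other than $a_1,\dots,a_d$ has weight at least $\min(2/\beta,1+1/\beta)$. Under these two inequalities this is at least $1/\alpha$, so such an entry cannot lower $w_\bj$. If one of the inequalities fails, use Example \ref{ex1} or \ref{ex2} in the two coordinates with the extreme indices. So, apart from the cases of equality, \eqref{balance} is exactly the range in which the solution always occupies the same order of volume as the noise.
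\end{example}

The last example shows why \textbf{(A)} is stated in terms of $\Sigma(r)$, and not in terms of the density of $Z_t$.

\begin{example}
Let $S$ be a symmetric stable process with quadratic variation $[S]$, and let $Z=(S,[S])^T$. This is a full operator stable process, so it has bounded densities. Take $b=0$, $a_1=(1,a(x_1))^T$ and $a_2=(0,1)^T$, where $a\in C_b^\infty$ and $a(x_1)=2x_1$ for $|x_1|\le1$. Then \textbf{(B)} and \textbf{(I)} hold. Since $d(S^2)=2S_-\,dS+d[S]$, the solution started at $0$ stays on the parabola $x_2=x_1^2$ until $|S|$ exceeds $1$. Hence $X_t$ has no density.
\end{example}

\end{document}
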